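\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[The exact threshold for the partition function]{The exact threshold for computing the partition function of a polynomial on the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean cube, partition function, complex zeros, algorithm, \#P-hardness}
\subjclass[2020]{68W25, 68Q17, 82B20, 90C09}

\begin{document}

\begin{abstract}
Let $f$ be a complex polynomial on $\{-1,1\}^n$ and let $L(f)$ be the largest sum of the absolute values of the coefficients of the monomials sharing a variable. Barvinok showed that the average of $e^{\lambda f}$ over the cube is non-zero if $|\lambda|L(f)\le 0.55/\sqrt{\deg f}$, and approximated it in quasi-polynomial time in a slightly smaller disc. We prove that in every degree $d\ge 2$ the true threshold, both for zeros and for computation, is $|\lambda|L(f)=\pi/4$. Up to and including the threshold, the average is at least $\cos^n(|\lambda|L(f))$ in absolute value, and a randomized algorithm approximates it in polynomial time, with no restriction on the degree or on the number of occurrences of a variable. Beyond the threshold, the average may vanish and is \#P-hard to approximate, already for complex quadratic and for real cubic $f$. We also obtain a zero-free disc independent of the degree for every product measure on the cube, and give an application to optimization.
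\end{abstract}

\maketitle

\section{Introduction and main results}

\para{(1.1) The setting}
Every function $f:\{-1,1\}^n\longrightarrow\mathbb C$ has a unique expansion
\[
f(x)=\sum_{I\subset\{1,\dots,n\}}\alpha_I\xx^I,\qquad\text{where}\quad \xx^I=\prod_{i\in I}x_i .
\]
Let $N$ be the number of non-zero coefficients, let $\deg f$ be the largest $|I|$ with $\alpha_I\ne0$, and let
\[
L(f)=\max_{i=1,\dots,n}\ \sum_{I:\ i\in I}|\alpha_I| .
\]
We study the \emph{partition function} $\EE e^{\lambda f}$, where $\lambda\in\mathbb C$ and $\mathbf E$ is the average over the cube. The constant term of $f$ contributes only an explicit factor, so we assume throughout that $\alpha_\emptyset=0$. We write $\ii=\sqrt{-1}$. To approximate $Z$ \emph{within relative error} $\epsilon$ is to produce a number $e^{\zeta}Z$ with $|\zeta|\le\epsilon$.

Barvinok \cite{Ba17} proved that
\[
\bigl|\EE e^{\lambda f}\bigr|\ \ge\ (0.41)^n\qquad\text{if}\qquad |\lambda|L(f)\ \le\ \frac{0.55}{\sqrt{\deg f}} .
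\]
With $0.5$ in place of $0.55$, he approximated $\EE e^{\lambda f}$ in $N^{O(\ln n-\ln\epsilon)}$ time. He left open whether the dependence on the degree is the right one. Our first result gives the exact zero-free radius and the exact lower bound.

\begin{claim}{(1.2) Theorem}
\begin{enumerate}
\item Let $f$ be a polynomial of any degree and suppose that $r=|\lambda|L(f)\le\pi/4$. Then
\[
\bigl|\EE e^{\lambda f}\bigr|\ \ge\ (\cos r)^n\ \ge\ 2^{-n/2}.
\]
\item For every $r>\pi/4$ there is a complex quadratic polynomial $f$ with $L(f)<r$ and $\EE e^{f}=0$, and there is a real cubic polynomial $f$ with $L(f)<r$ and $\EE e^{\ii f}=0$.
\end{enumerate}
\end{claim}

The proof is in Section 4. The bound $(\cos r)^n$ is attained by $f=x_1+\dots+x_n$ and $\lambda=\ii r$. Adding a small monomial in new variables preserves a zero, so the optimal radius is $\pi/4$ in each degree $d\ge2$. For real $f$ it is still $\pi/4$ in each degree $d\ge 3$.

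The same constant separates easy instances from hard ones, and the threshold itself lies on the easy side.

\begin{claim}{(1.3) Theorem}
Let $0<\epsilon<1$.
\begin{enumerate}
\item There is a randomized algorithm which, given $f$ and $\lambda$ with $|\lambda|L(f)\le\pi/4$, approximates $\EE e^{\lambda f}$ within relative error $\epsilon$ with probability at least $3/4$, in time
\[
O\left(nN+\frac{n^3}{\epsilon^2}\ln\frac{2n}{\epsilon}\right).
\]
\item Fix $0<\eta<1$. Suppose that $|\lambda|L(f)\le(1-\eta)\pi/4$ and that no variable occurs in more than $k$ monomials. Then the approximation can be found deterministically in time $nN(2k)^{O(\ln(2n/\epsilon))}$, where the implied constant depends on $\eta$ only.
\end{enumerate}
\end{claim}

Time is measured in operations with real numbers. For rational input, the bit complexity is larger by a polynomial factor. Neither bound involves $\deg f$, and the second is polynomial for fixed $k$. We prove Theorem 1.3 in Section 3.

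\begin{claim}{(1.4) Theorem}
For every $r>\pi/4$ there is an integer $k$ such that the following problem is \#P-hard: given a quadratic polynomial $f$ with coefficients in $\mathbb Q[\ii]$, with $L(f)\le r$ and with no variable occurring in more than $k$ monomials, approximate $|\EE e^f|$ within a factor of $2$. The same holds for $|\EE e^{\ii f}|$ and cubic polynomials $f$ with rational coefficients.
\end{claim}

We prove Theorem 1.4 in Section 5. Finally, the factor $\sqrt{\deg f}$ can be removed in the presence of an arbitrary real external field as well.

\begin{claim}{(1.5) Theorem}
Let $\mu$ be any product probability measure on $\{-1,1\}^n$. Then the expectation of $e^{\lambda f}$ with respect to $\mu$ is non-zero whenever
\[
|\lambda|L(f)\ \le\ \arctan\frac1{\sqrt2}\approx0.615 .
\]
\end{claim}

The proof is in Section 6. Two questions remain open. We do not know whether the constant in Theorem 1.5 can be raised to $\pi/4$, or whether Part (1) of Theorem 1.3 can be derandomized in polynomial time.

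\para{(1.6) Relation to prior work}
Our starting point is a system of linear equations for the moments, due to Callen \cite{Ca63} and Suzuki \cite{Su65}. Using such equations as a contraction to exclude a phase transition is an old idea in statistical physics, see Gruber and Merlini \cite{GM73}, Israel \cite{Is76}, Holley and Stroock \cite{HS76}, and the discussion of norms in \cite{EF89}. The sufficient condition $\tan(|\lambda|L(f))<1$ comes from that literature, and Part (1) of Theorem 1.2 is a short consequence of it. Our main contributions are that this condition is exact in every degree $d\ge2$, that it is also the exact computational threshold, and that a condition of the same kind holds for all product measures.

For sums of Lipschitz functions, each depending on at most $d$ variables, the loss of $\sqrt d$ is unavoidable \cite{Ba24}; biased measures in that setting are treated in \cite{Ba26}. It is therefore essential here that $L(f)$ is computed from the monomial expansion. A.~Barvinok and N.~Barvinok \cite{BB21} obtained zero-free neighborhoods of real quadratic and cubic polynomials with arbitrary linear part, and asked for a bound uniform in the degree. Theorem 1.5 provides one.

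The quadratic example in Theorem 1.2 is a ferromagnetic Ising model on a tree in an imaginary field. The zeros of this model were located by Peters and Regts \cite{PR20}, and \#P-hardness in the region of these zeros was proved by Buys, Galanis, Patel and Regts \cite{B+22}. We balance the field against the interaction so that the zeros reach the classical bound, construct a real cubic analogue, and give a direct reduction covering both cases. The reduction uses Glynn's formula \cite{Gl10} and a search argument of Aaronson and Arkhipov \cite{AA13}.

Our randomized algorithm solves the moment equations by the method of von Neumann and Ulam \cite{FL50}. The deterministic one follows the Taylor approximation approach of \cite{Ba17}, which the technique of Patel and Regts \cite{PR17} makes polynomial when both $k$ and $\deg f$ are bounded. For several models with pair interactions, Yin and Zhang \cite{YZ26} recently found deterministic polynomial time algorithms with no bound on $k$.

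\section{Applications to optimization}

\para{(2.1) Finding a large value}
Let $f$ be real, let $\lambda>0$ and suppose that Theorem 1.3 applies. Fixing a variable does not increase $L(f)$, $N$ or $k$. As in \cite{Ba17}, we fix the variables one by one. Each time, we estimate the two conditional averages of $e^{\lambda f}$ within relative error $\epsilon/2n$ and follow the larger estimate. In the randomized case, we use the median of $O(\ln 2n)$ runs. The result is a point $y$ with
\begin{equation}
f(y)\ \ge\ \frac{\ln\EE e^{\lambda f}-\epsilon}{\lambda}. \tag{2.1.1}
\end{equation}
If the coefficients of $f$ are $\pm1$, then $f(y)$ is the number of satisfied equations minus the number of violated ones in a linear system over $\mathbb Z_2$. In this case we can bound the right-hand side.

\begin{claim}{(2.2) Theorem}
Let $f$ be a sum of $N\ge 1$ distinct non-constant monomials with coefficients $\pm1$, and suppose that no variable occurs in more than $k$ of them. Then
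\[
\EE e^{\lambda f}\ \ge\ \exp\left\{\frac{\lambda^2N}{4}\right\}\qquad\text{for}\quad 0\le\lambda\le\frac1{4k}.
\]
\end{claim}

We prove Theorem 2.2 in Section 6. We may assume that $k\le N$. Choosing $\lambda=1/4k$ and $\epsilon=\lambda^2/8$ in (2.1.1), we get
\[
f(y)\ \ge\ \frac{N}{32k}.
\]
Thus the maximum of $f$ is approximated within a factor of $32k$, whatever the degree. This takes randomized polynomial time, and deterministic polynomial time if $k$ is fixed. The order $N/k$ cannot be improved: the polynomial $1-\prod_{j=1}^m(1+x_j)$ has $k=2^{m-1}$, $N=2k-1$ and maximum $1$, and we can add copies of it in disjoint variables.

For comparison, let $d=\deg f$. For $k\le4$ and $\max f=\delta N$, the algorithm of \cite{Ba17} achieves a factor of $O(\delta^{-1}\sqrt d)$ in quasi-polynomial time. In polynomial time, H{\aa}stad \cite{Ha00} achieves $O(kd)$, and Barak et al.\ \cite{B+15} achieve $e^{O(d)}\sqrt k$ for odd $f$. The last bound is better than ours when $d$ is fixed and $k$ is large.

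\section{Computing the partition function}

\para{(3.1) Moments}
From here on we absorb $\lambda$ into $f$, except in Section 6.2. For $A\subset\{1,\dots,n\}$, let
\[
Z_f(A)=\EE\bigl(\xx^Ae^f\bigr)\qquad\text{and}\qquad u_f(A)=\frac{Z_f(A)}{Z_f(\emptyset)},
\]
the latter when $Z_f(\emptyset)\neq0$. On the cube, $\xx^A\xx^B=\xx^{A\sd B}$. We write
\[
\tanh z=\sum_{j\ge1}\tau_jz^j\qquad\text{for}\quad |z|<\pi/2,
\]
so that $\tau_1=1$ and $\tau_j=0$ for even $j$. We have $\tanh z=-\ii\tan\ii z$, and the Taylor coefficients of the tangent are non-negative. Therefore,
\begin{equation}
\sum_{j\ge1}|\tau_j|s^j=\tan s\qquad\text{for}\quad 0\le s<\pi/2. \tag{3.1.1}
\end{equation}
The next lemma is the identity of Callen and Suzuki.

\begin{claim}{(3.2) Lemma}
Suppose that $L(f)<\pi/2$ and that $i\in A$. Then
\begin{equation}
Z_f(A)=\sum_{j\ge1}\tau_j\sum_{I_1,\dots,I_j\ni i}\alpha_{I_1}\cdots\alpha_{I_j}\,Z_f(A\sd I_1\sd\cdots\sd I_j), \tag{3.2.1}
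\end{equation}
and consequently
\begin{equation}
|Z_f(A)|\ \le\ \bigl(\tan L(f)\bigr)\max_B|Z_f(B)|. \tag{3.2.2}
\end{equation}
Both statements remain true for any product measure under which $x_i$ has mean $0$.
\end{claim}

\begin{proof}
Let $f_i=\sum_{I\ni i}\alpha_I\xx^I$, so that $|f_i(x)|<\pi/2$ for all $x$. Reversing the sign of $x_i$ preserves the measure and the function $f-f_i$, and reverses the signs of $f_i$ and $\xx^A$. Hence the function
\[
\xx^A(1-\tanh f_i)\,e^f=\frac{\xx^Ae^{f-f_i}}{\cosh f_i}
\]
has expectation $0$. Expanding $\tanh f_i$, we get (3.2.1), and (3.2.2) follows by (3.1.1).
\end{proof}

\begin{claim}{(3.3) Lemma}
If $L(f)<\pi/4$ then $\EE e^f\ne0$ and
\begin{equation}
|u_f(A)|\ \le\ \tan L(f)\qquad\text{for all}\quad A\ne\emptyset. \tag{3.3.1}
\end{equation}
If $L(f)\le\pi/4$ then
\begin{equation}
\EE e^f=\exp\left\{\int_0^1\sum_I\alpha_I\,u_{tf}(I)\,dt\right\}. \tag{3.3.2}
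\end{equation}
\end{claim}

\begin{proof}
The numbers $Z_f(B)$ are the coefficients in the monomial expansion of the non-zero function $e^f$, so $\max_B|Z_f(B)|>0$. If $L(f)<\pi/4$, then by (3.2.2) the maximum can be attained only at $B=\emptyset$. This proves the first claim.

Let $L(f)\le\pi/4$. For $0\le t<1$, the integrand in (3.3.2) is the logarithmic derivative of $t\longmapsto\EE e^{tf}$. By (3.3.1), its absolute value does not exceed
\begin{equation}
W=\sum_I|\alpha_I|\ \le\ nL(f)\ \le\ n. \tag{3.3.3}
\end{equation}
We integrate over $[0,s]$ and let $s\to1$.
\end{proof}

\para{(3.4) A random walk on monomials}
Suppose that $L(f)\le\pi/4$ and $0\le t<1$. By (3.1.1), the numbers $p_j=|\tau_j|(\pi/4)^j$ sum to $1$. We define a random complex number $X_t(A)$ by the following procedure.
\begin{enumerate}
\item If $A=\emptyset$, return $1$. Otherwise, let $i=\min A$ and choose $j$ with probability $p_j$.
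\item Make $j$ independent \emph{draws}, one after another. A draw produces each set $I\ni i$ with probability $4t|\alpha_I|/\pi$ and \emph{fails} with the remaining probability. At the first failure, stop and return $0$.
\item If the draws produce $I_1,\dots,I_j$, call the procedure again and return
\[
\frac{\tau_j}{|\tau_j|}\cdot\frac{\alpha_{I_1}}{|\alpha_{I_1}|}\cdots\frac{\alpha_{I_j}}{|\alpha_{I_j}|}\cdot X_t(A\sd I_1\sd\cdots\sd I_j).
\]
\end{enumerate}

\begin{claim}{(3.5) Lemma}
The expected total number of draws is at most $1/(1-t)$. Moreover, $|X_t(A)|\le1$, and the mean of $X_t(A)$ is $u_{tf}(A)$.
\end{claim}

\begin{proof}
Whatever has happened before, a draw fails with probability at least $1-t$, and a failure ends the whole procedure. This gives the first claim, and the second is clear.

Let $v(A)$ be the mean of $X_t(A)$. Then $v(\emptyset)=1$, and for $A\ne\emptyset$ and $i=\min A$ we have
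\[
v(A)=\sum_{j\ge1}\tau_jt^j\sum_{I_1,\dots,I_j\ni i}\alpha_{I_1}\cdots\alpha_{I_j}\,v(A\sd I_1\sd\cdots\sd I_j).
\]
By (3.2.1), the function $u_{tf}$ satisfies the same equations. Hence
\[
\max_A|v(A)-u_{tf}(A)|\ \le\ \left(\tan\frac{t\pi}4\right)\max_A|v(A)-u_{tf}(A)|.
\]
Since $\tan(t\pi/4)<1$, we get $v=u_{tf}$.
\end{proof}

\para{(3.6) Proof of Theorem 1.3, Part (1)}
We may assume that $f\ne0$. Let $s=1-\epsilon/2n$ and let
\[
G=\int_0^s\sum_I\alpha_I\,u_{tf}(I)\,dt .
\]
By (3.3.3), $G$ differs from the integral in (3.3.2) by at most $\epsilon/2$. Choose $t$ uniformly in $[0,s]$, choose $I$ with probability $|\alpha_I|/W$, and let
\[
Y=sW\,\frac{\alpha_I}{|\alpha_I|}\,X_t(I).
\]
By Lemma 3.5, the mean of $Y$ is $G$, and $|Y|\le n$. Let $\overline Y$ be the average of $\lceil32n^2/\epsilon^2\rceil$ independent copies of $Y$. By Chebyshev's inequality, $|\overline Y-G|\le\epsilon/2$ with probability at least $7/8$. We output $e^{\overline Y}$.

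The expected number of draws for one copy of $Y$ is at most
\[
\frac1s\int_0^s\frac{dt}{1-t}\ \le\ 2\ln\frac{2n}{\epsilon}.
\]
In $O(nN)$ time, we tabulate the partial sums of the numbers $|\alpha_I|$ over all $I$ and, for each $i$, over $I\ni i$. Since $N\le2^n$, a draw by binary search and the update of $A$ then take $O(n)$ time. Choosing $j$ takes $O(1)$ expected time, because $p_j$ decays geometrically and $\tau_1,\dots,\tau_j$ are found in $O(j^2)$ operations from $\tanh'=1-\tanh^2$. Hence the expected running time satisfies the stated bound. We abort once $8$ times this bound is exceeded, which happens with probability at most $1/8$.

The algorithm makes polynomially many random choices, and each $X_t(I)$ is either $0$ or a product of polynomially many numbers of modulus $1$. It therefore suffices to compute the probabilities and these numbers to inverse polynomial accuracy. \qed

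\para{(3.7) Proof of Theorem 1.3, Part (2)}
By Lemma 3.3, the function
\[
z\longmapsto u_{zf}(A)=\sum_{l\ge0}c_l(A)z^l
\]
is holomorphic and bounded by $1$ in the disc $|z|<(1-\eta)^{-1}$. Hence $|c_l(A)|\le(1-\eta)^l$. The integral in (3.3.2) equals
\[
\sum_{l\ge0}\frac1{l+1}\sum_I\alpha_Ic_l(I),
\]
and the terms with $l>m$ contribute at most $n(1-\eta)^m/\eta$. This is at most $\epsilon$ for some $m=O(\ln(2n/\epsilon))$.

We have $c_0(\emptyset)=1$ and $c_l(\emptyset)=0$ for $l>0$. For $A\ne\emptyset$ and $i=\min A$, equation (3.2.1) gives
\[
c_l(A)=\sum_{1\le j\le l}\tau_j\sum_{I_1,\dots,I_j\ni i}\alpha_{I_1}\cdots\alpha_{I_j}\,c_{l-j}(A\sd I_1\sd\cdots\sd I_j).
\]
We compute $c_l(I)$ by this recursion. Each call is specified by a composition of some integer $l'\le l$ and by $l'$ successive choices among at most $k$ monomials. Thus there are at most $(2k)^{l+1}$ calls, and the total time is $nN(2k)^{O(m)}$. \qed

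\section{Proof of Theorem 1.2}

\para{(4.1) Proof of Part (1)}
Let $r=L(f)\le\pi/4$. By (3.3.1) and (3.3.3), the absolute value of the integral in (3.3.2) is at most
\[
nr\int_0^1\tan(tr)\,dt=-n\ln\cos r .
\]
Hence $|\EE e^f|\ge(\cos r)^n$. \qed

\para{(4.2) Rooted polynomials}
A \emph{rooted polynomial} is a polynomial $g$ with a distinguished variable $x_0$, its \emph{root}. We say that $g$ \emph{has angle} $\theta\in\mathbb R$ if the average of $e^g$ over all the other variables equals $Ce^{\ii\theta x_0}$ for some $C>0$. The zero polynomial in $x_0$ has angle $0$. Our goal is to reach the angle $\pi/2$.

Let us fix $p\in\{1,2\}$ and a positive integer $\Delta$, and let
\[
b=\frac1{2p}\qquad\text{and}\qquad\beta=\frac b\Delta .
\]
Given a rooted polynomial $g$ and a real $a$, we define a rooted polynomial $T_ag$ as follows. We take the sum of $p\Delta$ copies of $g$ in disjoint variables, with roots $y_1,\dots,y_\Delta$ and, if $p=2$, also $z_1,\dots,z_\Delta$. Then we introduce a new root $x_0$ and add
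\[
\ii ax_0+\beta\sum_{j=1}^\Delta x_0y_j\quad\text{if }p=1,\qquad
\ii ax_0-\ii\beta\sum_{j=1}^\Delta x_0y_jz_j\quad\text{if }p=2 .
\]
Let $\sigma=\tanh\beta$ if $p=1$ and $\sigma=\tan\beta$ if $p=2$, and let
\[
\phi(\theta)=\Delta\arctan\bigl(\sigma\tan^p\theta\bigr).
\]

\begin{claim}{(4.3) Lemma}
If $g$ has angle $\theta$ and $|\theta|<\pi/2$, then $T_ag$ has angle $a+\phi(\theta)$.
\end{claim}

\begin{proof}
Averaging over $y,z\in\{-1,1\}$, we get
\begin{align*}
\mathbf E_y\,e^{\ii\theta y+\beta x_0y}&=\cosh\beta\,\cos\theta\,\bigl(1+\ii x_0\tanh\beta\,\tan\theta\bigr),\\
\mathbf E_{y,z}\,e^{\ii\theta(y+z)-\ii\beta x_0yz}&=\cos\beta\,\cos^2\theta\,\bigl(1+\ii x_0\tan\beta\,\tan^2\theta\bigr).
\end{align*}
For real $w$, we have $1+\ii x_0w=\sqrt{1+w^2}\,e^{\ii x_0\arctan w}$. The average of $e^{T_ag}$ over all variables but $x_0$ is a positive multiple of $e^{\ii ax_0}$ times $\Delta$ such factors, each with $w=\sigma\tan^p\theta$.
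\end{proof}

\para{(4.4) Proof of Part (2)}
We may assume that $r\le1$. Let
\[
\gamma=\frac14\left(r-\frac\pi4\right)\qquad\text{and}\qquad a^*=\frac\pi4-b+2\gamma>0 .
\]
The function $b\tan^p\theta$ is convex on $[0,\pi/2)$. At $\theta=\pi/4$, it has value $b$ and derivative $2pb=1$. Therefore,
\[
a^*+b\tan^p\theta\ \ge\ \theta+2\gamma\qquad\text{for}\quad0\le\theta<\pi/2 .
\]
As $\Delta\to\infty$, we have $\phi(\theta)\to b\tan^p\theta$ uniformly on $[0,\pi/2-\gamma]$. We fix $\Delta$ so large that $\beta\le\gamma$ and
\begin{equation}
a^*+\phi(\theta)\ \ge\ \theta+\gamma\qquad\text{for}\quad0\le\theta\le\pi/2-\gamma . \tag{4.4.1}
\end{equation}

Let us call a number \emph{attainable} if it is the last term $\theta_h$ of a sequence
\begin{equation}
\theta_0=0,\qquad\theta_j=a_j+\phi(\theta_{j-1})\quad\text{for}\quad j=1,\dots,h, \tag{4.4.2}
\end{equation}
in which $0\le a_j\le a^*$ and $0\le\theta_{j-1}<\pi/2$. Suppose that all points of $[0,\theta]$ are attainable, where $\theta\le\pi/2-\gamma$. On the rectangle $[0,a^*]\times[0,\theta]$, the continuous function $(a,\theta')\longmapsto a+\phi(\theta')$ takes the value $0$ and, by (4.4.1), a value of at least $\theta+\gamma$. Hence all points of $[0,\theta+\gamma]$ are attainable. Starting from $\theta=0$, we conclude that $\pi/2$ is attainable.

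By Lemma 4.3, the corresponding polynomial $g=T_{a_h}\cdots T_{a_1}0$ has angle $\pi/2$. Each variable occurs in at most one linear and at most $\Delta+1$ non-linear monomials of $g$, so
\[
L(g)\ \le\ a^*+b+\beta\ \le\ \pi/4+3\gamma\ <\ r .
\]
The average of $e^g$ over all variables but the root is $Ce^{\ii\pi x_0/2}=\ii Cx_0$, and hence $\EE e^g=0$. If $p=1$ then $g$ is quadratic. If $p=2$ then $g=\ii f$ for a real cubic polynomial $f$. \qed

\section{Proof of Theorem 1.4}

We call a square matrix \emph{sparse} if it has at most three non-zero entries in each row and each column. Dagum and Luby \cite{DL92} proved that it is \#P-hard to compute the permanent of a 0-1 matrix with exactly three 1s in each row and each column. Let us fix $r>\pi/4$ and $p\in\{1,2\}$, take $\Delta$ and $g$ from Section 4.4, and let $k=\Delta+4$. Suppose that we have an oracle for the problem of Theorem 1.4 in degree $p+1$.

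\begin{claim}{(5.1) Lemma}
Given a sparse integer matrix $B$, in polynomial time and with one call to the oracle we can decide whether $\per B=0$ and, if it is not, approximate $|\per B|$ within a factor of $3$.
\end{claim}

\begin{proof}
We move $a_1,\dots,a_{h-1}$ in (4.4.2) to nearby rational numbers and adjust $a_h$ so that $\theta_h$ remains equal to $\pi/2$. By continuity, we can keep $L(g)<r$ and $|\theta_j|<\pi/2$ for $j<h$. Now $a_h$ and $C$ are fixed expressions in elementary functions of rational numbers, so their first $l$ bits can be computed in time polynomial in $l$. We also fix a rational $c$ with $0<c\le\min\{1,\,r-L(g)\}$.

Let $B=(b_{jl})$ be of size $m\times m$. We define $2m$ linear forms in $y\in\{-1,1\}^m$ by
\[
\ell_j(y)=\sum_{l=1}^m b_{jl}y_l\qquad\text{and}\qquad\ell_{m+j}(y)=y_j\qquad\text{for}\quad j=1,\dots,m .
\]
A term of $\ell_1\cdots\ell_{2m}$ survives averaging only if each $y_l$ is taken from exactly one of the first $m$ factors. This gives Glynn's formula
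\begin{equation}
\EE\bigl(\ell_1\cdots\ell_{2m}\bigr)=\per B. \tag{5.1.1}
\end{equation}

Let
\[
K=4+3\max_{j,l}|b_{jl}|\qquad\text{and}\qquad\delta=\frac{c}{100\,m\,K^{2m+1}} .
\]
We replace $a_h$ by a rational number $a_h+\xi$ of polynomial size with $|\xi|\le\delta^2$. Let $g_1,\dots,g_{2m}$ be copies of the resulting polynomial in disjoint variables, with roots $w_1,\dots,w_{2m}$, and let
\[
F=\sum_{j=1}^{2m}\bigl(g_j+\ii\delta\,w_j\ell_j(y)\bigr).
\]
Then $L(F)\le L(g)+\delta K\le r$, and no variable occurs in more than $k$ monomials. If $p=1$ then $F$ is quadratic with coefficients in $\mathbb Q[\ii]$. If $p=2$ then $F/\ii$ is cubic with rational coefficients. Thus the oracle applies to $\EE e^F$.

The average of $e^{g_j}$ over all variables but the root is $\ii Cw_je^{\ii\xi w_j}$. Averaging next over the roots, we obtain
\[
\EE e^F=C^{2m}\,\mathbf E_y\prod_{j=1}^{2m}\sin\bigl(\delta\ell_j(y)+\xi\bigr).
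\]
We have $|\ell_j|\le K-1$ and
\[
\left|\delta^{-1}\sin(\delta\ell_j+\xi)-\ell_j\right|\ \le\ \delta+\frac{\delta^2K^3}6\ \le\ 2\delta\ \le\ 1 .
\]
Therefore, by (5.1.1),
\[
\left|\frac{\EE e^F}{(C\delta)^{2m}}-\per B\right|\ \le\ 2m\cdot2\delta\cdot K^{2m-1}\ <\ 0.01 .
\]
Let $P$ be the answer of the oracle divided by an approximation of $(C\delta)^{2m}$ within a factor of $1.1$. If $\per B=0$ then $P<0.03$. Otherwise $|\per B|\ge1$ and $|\per B|/3\le P\le3|\per B|$.
\end{proof}

\para{(5.2) Proof of Theorem 1.4}
Let $A$ be a 0-1 matrix with three 1s in each row and each column. A regular bipartite graph has a perfect matching, which can be found in polynomial time. After permuting the columns, we may therefore assume that the diagonal of $A$ consists of 1s. Let $A_j$ be the upper left $j\times j$ submatrix of $A$, so that $1\le\per A_j\le3^j$ and $\per A_1=1$. Following \cite{AA13}, we compute these permanents in turn.

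Suppose that $q=\per A_{j-1}$ is known. For an integer $s$, we multiply the last row of $A_j$ by $q$ and then subtract $s$ from the last diagonal entry. The resulting matrix $B$ is sparse, and
\[
\per B=qD,\qquad\text{where}\quad D=\per A_j-s .
\]
We start with $s=0$. By Lemma 5.1, we either learn that $D=0$ or obtain $P$ with $qD/3\le P\le3qD$. In the latter case, we increase $s$ by the integer $\lceil P/3q\rceil$, which lies between $D/9$ and $D$. Thus $D$ remains a non-negative integer and loses at least one ninth of its value at each step. After $O(j)$ steps, we have $s=\per A_j$. Hence $\per A$ is computed in polynomial time with the help of the oracle. \qed

\section{Proofs of Theorems 1.5 and 2.2}

\para{(6.1) Proof of Theorem 1.5}
We fix $n$. For $m\in[-1,1]^n$, let $\mu_m$ be the product measure under which each $x_i$ has mean $m_i$, and let $Z_{m,f}(A)$ be the expectation of $\xx^Ae^f$ with respect to $\mu_m$. Let $\mathcal U(\rho)$ be the compact set of pairs $(m,f)$ with $L(f)\le\rho$. We call $\rho\ge0$ \emph{good} if
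\[
|Z_{m,f}(A)|\ \le\ |Z_{m,f}(\emptyset)|\qquad\text{for all }A\text{ and all }(m,f)\in\mathcal U(\rho).
\]
The function $x\longmapsto\mu_m(x)e^{f(x)}$ is not identically zero, so the numbers $Z_{m,f}(A)$ cannot all vanish. Hence $Z_{m,f}(\emptyset)\ne0$ on $\mathcal U(\rho)$ for good $\rho$, and it suffices to prove that $\arctan(1/\sqrt2)$ is good.

By continuity, the good numbers form a closed interval containing $0$. Suppose that it ends at $\rho^*$ with $\rho^*<\arctan(1/\sqrt2)$. By compactness, for $\rho>\rho^*$ close to $\rho^*$ we still have $Z_{m,f}(\emptyset)\ne0$ on $\mathcal U(\rho)$, and the number
\[
M=\max\left\{\left|\frac{Z_{m,f}(A)}{Z_{m,f}(\emptyset)}\right|:\ A\subset\{1,\dots,n\},\ (m,f)\in\mathcal U(\rho)\right\}\ >\ 1
\]
tends to $1$ as $\rho\to\rho^*$. Since $\tan^2\rho^*<1/2$, we can fix $\rho$ so that $T=\tan\rho$ satisfies
\begin{equation}
M^2T^2\ <\ 1-T^2 . \tag{6.1.1}
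\end{equation}

Let the maximum be attained at $A$, $m$ and $f$. There is an $i\in A$ with $|m_i|<1$, since otherwise $\xx^A$ is constant almost surely and $M=1$. Let $m'$ be obtained from $m$ by replacing $m_i$ with $0$. We write $u(B)=Z_{m',f}(B)/Z_{m',f}(\emptyset)$ and
\[
v=u(A),\qquad w=u(A\setminus\{i\}),\qquad z=u(\{i\}).
\]
By Lemma 3.2, we have $|v|\le MT$ and $|z|\le MT$.

Changing the mean of $x_i$ from $0$ to $s\in[-1,1]$ multiplies the measure by $1+sx_i$, and turns $u(A)$ into $(v+sw)/(1+sz)$. Hence the quadratic function
\[
Q(s)=|v+sw|^2-M^2|1+sz|^2=-a+bs-cs^2
\]
is non-positive on $[-1,1]$ and vanishes at $s=m_i$. Its coefficients satisfy
\[
a=M^2-|v|^2\ \ge\ M^2(1-T^2)\qquad\text{and}\qquad c=M^2|z|^2-|w|^2\ \le\ M^4T^2 .
\]
By (6.1.1), we have $a>0$ and $a>c$. From $Q(\pm1)\le0$, we get $|b|\le a+c$. Therefore, for $|s|<1$,
\[
Q(s)\ \le\ -a+(a+c)|s|-cs^2=-(1-|s|)(a-c|s|)\ <\ 0 .
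\]
This contradicts $Q(m_i)=0$. \qed

\para{(6.2) Proof of Theorem 2.2}
Let $0\le\lambda\le1/4k$, let $u=u_{\lambda f}$ and let $M=\max_{A\ne\emptyset}|u(A)|$. For $A\neq\emptyset$ and $i\in A$, we apply (3.2.1) to $\lambda f$, divide by $\EE e^{\lambda f}$, and split the terms into three groups.

The term with $j=1$ and $I_1=A$ equals $\lambda\alpha_A$, where $\alpha_A=0$ if $\xx^A$ does not occur in $f$. For $j\ge3$, at most $k^{j-1}$ tuples of monomials containing $x_i$ satisfy $I_1\sd\cdots\sd I_j=A$, since $I_j$ is determined by the others. In absolute value, these terms contribute at most
\[
\lambda\sum_{j\ge3}|\tau_j|(\lambda k)^{j-1}\ \le\ \lambda\left(4\tan\frac14-1\right)\ \le\ 0.03\lambda .
\]
The remaining terms contribute at most $M\tan(1/4)\le0.26M$. Thus
\[
|u(A)-\lambda\alpha_A|\ \le\ 0.03\lambda+0.26M\qquad\text{for all}\quad A\ne\emptyset .
\]
It follows that $M\le1.03\lambda+0.26M$, so $M\le1.4\lambda$. Substituting back, we get $|u(A)-\lambda\alpha_A|\le\lambda/2$. Hence $\alpha_Iu(I)\ge\lambda/2$ for each monomial $\xx^I$ of $f$, and
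\[
\frac d{d\lambda}\ln\EE e^{\lambda f}=\sum_I\alpha_Iu(I)\ \ge\ \frac{\lambda N}2 .
\]
Integrating, we obtain the theorem. \qed

\end{document}
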